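# Dependency Pairs for Almost-Sure Termination of Arbitrary Probabilistic Term Rewrite Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The annotated dependency pair framework of Kassing and Giesl proves almost-sure termination of probabilistic term rewrite systems. For full rewriting it is restricted to non-duplicating systems, and it has neither a subterm criterion nor usable rules. We develop a dependency pair framework for *all* probabilistic term rewrite systems by locating chains inside individual runs. It subsumes their framework for full rewriting. It also has a minimality property, which yields both missing processors, under side conditions that we show cannot be dropped.

**Keywords:** Dependency Pairs, Probabilistic Term Rewriting, Almost-Sure Termination, Duplication, Minimality

## 1. Introduction

Most termination proofs for term rewrite systems (TRSs) are nowadays found with *dependency pairs* (DPs) [1, 7, 8]. A chain criterion turns termination into a question about function calls, and *processors* then split and simplify this question. The method applies to every TRS. Much of its strength comes from *minimality*: one may assume that the arguments of all calls terminate.

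In a *probabilistic* TRS (PTRS) [2, 4], a rule chooses its right-hand side at random. Such a system is *almost-surely terminating* (AST) if it terminates with probability 1 for every start term and every rewrite strategy. Our running example is the PTRS $\mathcal R_p$, where $0<p<1$:

$$\mathsf g\to\{p:\mathsf s(\mathsf g),\ 1-p:\mathsf 0\},\qquad\qquad \mathsf d(\mathsf s(x))\to\{1:\mathsf c(\mathsf d(x),\mathsf d(x))\}.$$

The first rule samples a number and the second builds a binary tree of that height. Each rule is AST on its own. But the second rule can copy the unfinished computation $\mathsf g$, so $\mathsf d(\mathsf g)$ turns into two copies of itself with probability $p$. Hence $\mathcal R_p$ is not AST for $p>1/2$. Our framework proves AST for all $p\le 1/2$.

AST of PTRSs can be shown by interpretations that orient all rules at once [2, 10]. A modular approach is the *annotated dependency pair* (ADP) framework of Kassing and Giesl [11, 13], which is the starting point of this paper. For full rewriting it has two limitations. First, its chain criterion needs a *non-duplicating* PTRS. They observe that copying annotations would repair the chain criterion, but would make their dependency graph and reduction pair processors unsound. Second, the classical minimality property fails, and they give counterexamples to the subterm criterion and to usable rules in their setting.

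Other recent work does not close these gaps. The criteria of [12] reduce AST to innermost AST under conditions such as non-overlappingness and linearity, or for restricted start terms. The DP framework of [15] concerns innermost rewriting, and [14] disproves AST.

Our approach is to change the event whose probability must be zero. In [13], this event is that infinitely many annotated redexes are rewritten. We ask instead for a *thread*: an infinite sequence of calls within one run, each created by the previous one. Every infinite run has a thread. Moreover, the thread can be chosen so that no thread *of that run* passes through its arguments, or alternatively so that none passes through its context. Duplication then matters only where expected values are computed, and there we account for it by *multiplicities*. This gives the following results.

- A sound and complete chain criterion for all PTRSs (Thm. 3.10), for which the dependency graph and all other classical arguments about arbitrary chains are sound (Thm. 4.1).
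- A probabilistic reduction pair processor for duplicating rules (Thm. 4.4).
- A subterm criterion for full rewriting, which allows duplication and any number of recursive calls (Thm. 4.6).
- A usable rules processor for full rewriting, for a class that strictly contains the non-duplicating PTRSs (Thm. 4.10).
- Counterexamples showing that the side conditions of these processors cannot be dropped (Prop. 4.8, Ex. 4.9 and 4.11).
- A proof that every AST proof in the framework of [13] carries over (Thm. 4.12).

Several of our tools have predecessors. Function symbols are traced along a rewrite sequence in the progenitor graphs of Moser and Schnabl [19] and in the ADP framework for relative termination [16]. Labeling symbols by their creation history and comparing the labels with a path order is familiar from match-bounds [6]. Multiplicities resemble the cost components of tuple interpretations [17]. Combining a supermartingale with a chance of progress goes back to [9, 18], and was adapted to rewriting in [10, 13].

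Sect. 2 fixes the notation. Sect. 3 introduces threads and the chain criterion, Sect. 4 presents the processors, and Sect. 5 concludes. App. A contains larger examples, including a proof that the probabilistic quicksort of [13] is AST under every strategy. Proofs that are only sketched in the main part are given in full in App. B.

## 2. Preliminaries

### 2.1. Term Rewriting and the DP Framework

We use the standard notation of [3]. A position $\pi$ is *above* $\pi'$, and $\pi'$ is *below* $\pi$, if $\pi$ is a prefix of $\pi'$. We add "strictly" to exclude equality. The variable positions of $t$ are $\mathrm{Pos}_{\mathcal V}(t)$, and $\trianglerighteq$ and $\triangleright$ are the subterm and proper subterm relations. The root symbols of left-hand sides are *defined*, and all other symbols are *constructors*. A rule $\ell\to r$ is *non-duplicating* if no variable occurs more often in $r$ than in $\ell$.

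The term $t^\sharp$ results from $t$ by marking its root, which we indicate by a capital letter. Each subterm $u$ of $r$ with a defined root gives a *dependency pair* $\ell^\sharp\to u^\sharp$.

We need one fact about the *recursive path order* [5]. For a well-founded precedence $>$ on a possibly infinite signature, it is a well-founded order $\succ$ on ground terms that is closed under contexts and contains $\triangleright$. Moreover, $s=f(\dots)\succ g(u_1,\dots,u_n)$ holds whenever $f>g$ and $s\succ u_i$ for all $i$.

### 2.2. Probabilistic Rewriting

A PTRS $\mathcal R$ is a finite set of rules $\alpha=\ell\to\{p_1:r_1,\dots,p_k:r_k\}$, where the $p_j>0$ sum to 1 and each $\ell\to r_j$ is an ordinary rewrite rule. Whenever a rule $\alpha$ is under discussion, $\ell$, $p_j$, and $r_j$ denote its components. We abbreviate $\ell\to\{1:r\}$ by $\ell\to r$. For $\mathcal U\subseteq\mathcal R$, the TRS $\mathrm{np}(\mathcal U)$ consists of all $\ell\to r_j$ from $\mathcal U$. We call $\mathcal R$ non-duplicating if $\mathrm{np}(\mathcal R)$ is.

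A *rewrite sequence tree* (RST) is a tree whose nodes $v$ carry terms $t_v$. At each inner node, a rule $\alpha$, a position $\pi$, and a substitution $\sigma$ with $t_v|_\pi=\ell\sigma$ are fixed. The $j$-th child carries $t_v[r_j\sigma]_\pi$ and is chosen with probability $p_j$. This defines a probability measure $\Pr$ on the maximal paths. The PTRS is AST if the infinite paths of every RST have probability 0.

A *run* is an infinite sequence of $\mathrm{np}(\mathcal R)$-steps, together with the data $\alpha,j,\pi,\sigma$ of each step. So the infinite paths of an RST are runs.

We use two results from probability theory [21, Ch. 11 and 12].

- *Doob's theorem.* A non-negative supermartingale converges almost surely to a finite limit.
- *Lévy's Borel–Cantelli lemma.* Let $(\mathcal F_k)$ be a filtration and $D_k\in\mathcal F_{k+1}$. Almost surely, if $\sum_k\Pr(D_k\mid\mathcal F_k)=\infty$, then infinitely many $D_k$ occur.

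### 2.3. Annotated Dependency Pairs

The following notions from [13] are needed only for comparison. An *ADP problem* is a PTRS in which some defined symbols of the right-hand sides are *annotated* and each rule has a Boolean flag. A step at position $\pi$ treats annotations as follows.

- Annotations orthogonal to $\pi$ are kept. Those strictly above $\pi$ are kept iff the flag is $\mathsf{true}$.
- The annotations of $r_j$ are introduced iff $\pi$ is annotated.
- Annotations inside variable instances are moved along a freely chosen partial function $\mathrm{Pos}_{\mathcal V}(\ell)\to\mathrm{Pos}_{\mathcal V}(r_j)$ that preserves variables (a *variable reposition function*). All other annotations of the redex are lost.

A *chain tree* is an RST of such steps in which every infinite path has infinitely many steps at annotated positions. The ADP problem is AST if the infinite paths of every chain tree have probability 0.

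## 3. Threads and Chains

From now on, $\mathcal R$ is an arbitrary PTRS.

### 3.1. Threads

We record where each symbol comes from. For each rule $\alpha$ and each $j$, fix a function $\psi:\mathrm{Pos}_{\mathcal V}(r_j)\to\mathrm{Pos}_{\mathcal V}(\ell)$ with $\ell|_{\psi(\rho)}=r_j|_\rho$. If $\ell\to r_j$ is non-duplicating, we choose $\psi$ injective.

**Definition 3.1 (Occurrence, Parent).** Let $t_0\to t_1\to\cdots$ be a run. An *occurrence* at time $n$ is a position of $t_n$, tagged with $n$. Suppose that the step from $t_n$ replaces $t_n|_\pi=\ell\sigma$ by $r_j\sigma$. We say that it *contracts* $\pi$. Each occurrence $a$ at time $n+1$ has a unique *parent* at time $n$:

1. If $a$ is not below $\pi$, its parent is $a$.
2. If $a=\pi.\rho.\chi$ with $\rho\in\mathrm{Pos}_{\mathcal V}(r_j)$, its parent is $\pi.\psi(\rho).\chi$.
3. If $a=\pi.\tau$ for a non-variable position $\tau$ of $r_j$, its parent is $\pi$.

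In Cases 1 and 2, $a$ is a *copy* of its parent and carries the same symbol. In Case 3, $a$ is *created at* $\tau$, and the edge from its parent is a *creation edge*. The occurrences thus form a forest. The word *descendant* always refers to this forest, and includes the occurrence itself.

**Lemma 3.2 (Order Lemma).** *If $a$ is strictly above $b$, then the parent of $a$ is strictly above the parent of $b$, unless both $a$ and $b$ are created. Hence the descendants of a prefix-closed set of occurrences form a prefix-closed set at each later time.*

*Proof.* Let $a$ be in Case 1. Then either $b$ is in Case 1 too, or $a$ is strictly above $\pi$ and the parent of $b$ is below $\pi$. If $a$ is in Case 2, then $b$ lies in the same variable instance. If $a$ is created and $b$ is not, then $b$ is in Case 2, and its parent is strictly below $\pi$ because $\ell$ is not a variable. For the second claim, note that two occurrences created by one step have the same parent. ∎

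**Definition 3.3 (Thread).** A *thread* is an infinite path $h_0,h_1,\dots$ of the forest, starting at time 0, with infinitely many creation edges. We call $h_n$ its *head* at time $n$. An occurrence is *live* if it lies on a thread, and *dead* otherwise. A thread is *outermost* if all occurrences strictly above its heads are dead.

Every head carries a defined symbol, since the thread continues to a contracted occurrence. All descendants of a dead occurrence are dead.

**Example 3.4.** Consider the $\mathcal R_p$-run $\mathsf d(\mathsf g)\to\mathsf d(\mathsf s(\mathsf g))\to\mathsf c(\mathsf d(\mathsf g),\mathsf d(\mathsf g))\to\cdots$ that always continues with the leftmost $\mathsf d(\mathsf g)$. It has two threads. One follows the symbol $\mathsf d$ and is outermost. The other follows $\mathsf g$.

Because of duplication, a dead occurrence can have infinitely many contracted descendants. So König's lemma does not give a thread. The next lemma takes its place.

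**Lemma 3.5 (Finiteness Lemma).** *Let $X$ be a prefix-closed set of dead occurrences at some time. Then only finitely many steps contract descendants of $X$. In particular, every run has a thread.*

*Proof Sketch.* Dead occurrences have ordinal ranks that decrease along creation edges. With these ranks as labels, each such step decreases a recursive path order. ∎

### 3.2. Normal Threads

A run may have many threads, and we can choose which ones to analyze. We use three choices, called *modes*.

**Definition 3.6 (Mode, Normal Thread).** For the modes $e\in\{\mathsf{out},\mathsf{mix},\mathsf{min}\}$, let

$$\Theta_{\mathsf{out}}=\varnothing,\qquad \Theta_{\mathsf{mix}}=\mathbb N^*\setminus\{\varepsilon\},\qquad \Theta_{\mathsf{min}}=\mathbb N^*.$$

An *$e$-thread* is a thread with infinitely many heads that are created at some $\tau\in\Theta_e$. A thread is *$e$-normal* if

- **(N1)** no occurrence strictly below one of its heads lies on an $e$-thread, and
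- **(N2)** it is an $e$-thread or it is outermost.

So the $\mathsf{out}$-normal threads are the outermost ones. The $\mathsf{min}$-normal threads are those whose arguments contain only dead occurrences. This is our minimality property. It does not say that the arguments are AST, but only that they start no thread in the run at hand. In mode $\mathsf{mix}$, threads that eventually make only tail calls are chosen outermost, and they are ignored when checking minimality.

**Theorem 3.7 (Existence of Normal Threads).** *For each mode $e$, every run has an $e$-normal thread.*

*Proof Sketch.* If there is an $e$-thread, repeatedly move to a lowest created occurrence that lies on an $e$-thread. Otherwise, repeatedly move to a highest created occurrence that is live. ∎

**Corollary 3.8.** *A run that contracts each position only finitely often has a $\mathsf{mix}$-thread.*

*Proof.* Otherwise, Thm. 3.7 gives an outermost thread whose heads after some time $n$ are copies or are created at $\varepsilon$. Let $X$ be the set of occurrences strictly above $h_n$. By Lemma 3.2 and induction, all occurrences strictly above later heads descend from $X$. By Lemma 3.5, eventually no step is strictly above the head. From then on the head keeps its position, and this position is contracted infinitely often. ∎

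### 3.3. Chains

**Definition 3.9 (Call, DP Problem).** A *pair* $(\alpha,j,\tau)$ consists of a rule, a branch, and the position $\tau$ of a defined symbol in $r_j$. We display it as $\ell^\sharp\to(r_j|_\tau)^\sharp$. A *call* $(\alpha,\sigma,j,\tau)$ is a pair together with a substitution $\sigma$ for the variables of $\ell$. A set of pairs stands for the set of all their calls, and $\mathcal{DP}(\mathcal R)$ is the set of all calls. Each creation edge of a thread determines a call.

A *DP problem* $(\mathcal P,\mathcal U,e)$ consists of a set $\mathcal P$ of calls, a set $\mathcal U\subseteq\mathcal R$, and a mode $e$. A *$(\mathcal P,\mathcal U)$-thread* is a thread such that, from some time on, all its calls are in $\mathcal P$ and all steps strictly below its head use rules from $\mathcal U$.

The problem is *AST* if, in every RST of $\mathcal R$, the paths that have an $e$-normal $(\mathcal P,\mathcal U)$-thread are contained in a set of probability 0.

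If $\mathcal P$ is a set of pairs, then $(\mathcal P,\mathcal U)$ contains the same data as an ADP problem: $\mathcal P$ gives the annotations, and $\mathcal U$ gives the rules with the flag $\mathsf{true}$. Only the meaning of AST differs.

**Theorem 3.10 (Chain Criterion).** *For every PTRS $\mathcal R$ and every mode $e$, $\mathcal R$ is AST iff $(\mathcal{DP}(\mathcal R),\mathcal R,e)$ is AST.*

*Proof.* Every thread is a $(\mathcal{DP}(\mathcal R),\mathcal R)$-thread. By Thm. 3.7, the paths with an $e$-normal thread are exactly the infinite paths. ∎

## 4. The Probabilistic DP Framework

A *processor* maps a DP problem to a finite set of DP problems. It is *sound* if AST of all results implies AST of the input, and *complete* if the converse holds. To prove AST, one chooses a mode and applies sound processors to $(\mathcal{DP}(\mathcal R),\mathcal R,e)$ until no calls remain.

All our processors keep the mode and only shrink $\mathcal P$ and $\mathcal U$. By Def. 3.9 they are therefore complete, and we only discuss soundness.

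### 4.1. Dependency Graph and Other Classical Processors

A *$(\mathcal P,\mathcal U)$-chain* is a sequence of calls from $\mathcal P$ in which the term $r_j|_\tau\sigma$ of each call rewrites to the redex $\ell'\sigma'$ of the next call by $\mathrm{np}(\mathcal U)$-steps strictly below the root. This is the classical notion, without minimality.

**Theorem 4.1 (Classical Processors).** *Let $\mathcal P_1,\dots,\mathcal P_n\subseteq\mathcal P$ be such that every infinite $(\mathcal P,\mathcal U)$-chain has a tail within one $\mathcal P_i$. Then it is sound to replace $(\mathcal P,\mathcal U,e)$ by the problems $(\mathcal P_i,\mathcal U,e)$.*

*Proof.* Consider a $(\mathcal P,\mathcal U)$-thread between two of its creation edges. A step orthogonal to the head leaves the subterm at the head in place. A step strictly above the head copies this subterm as part of a variable instance. So the subterm changes only by steps strictly below the head, and a tail of the thread's calls is a chain. Hence the same thread is a $(\mathcal P_i,\mathcal U)$-thread for some $i$. Normality does not depend on $\mathcal P$, and a finite union of null sets is null. ∎

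Thm. 4.1 covers the following processors, with no restriction on duplication.

- *Dependency graph and usable terms.* Take the strongly connected components (SCCs) of the classical dependency graph on pairs. This also discards pairs without a successor.
- *Classical reduction pairs.* If $\mathcal P$ and $\mathrm{np}(\mathcal U)$ decrease weakly, discard the pairs that decrease strictly.
- *Probability removal.* If there is no infinite chain, take $n=0$.
- *Instantiation and forward instantiation.* Discard calls that have no predecessor, or no successor, in any chain.

**Example 4.2.** The dependency graph of $\mathcal R_p$ has two SCCs. The set $\mathcal P_{\mathsf g}$ consists of $\mathsf G\to\mathsf G$, and $\mathcal P_{\mathsf d}$ consists of the two pairs $\mathsf D(\mathsf s(x))\to\mathsf D(x)$.

### 4.2. Reduction Pair Processor

The reduction pair processor of [13] measures a term by adding up the values of its annotated subterms. We multiply each value by a bound on the number of copies that the context can make of this subterm.

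**Definition 4.3 (Multiplicity).** Let $m$ assign a value $m(t,i)\in[1,\infty]$ to each term $t=f(t_1,\dots,t_n)$ and each $1\le i\le n$. Extend it to positions by $m(t,\varepsilon)=1$ and $m(t,i.\pi)=m(t,i)\cdot m(t_i,\pi)$. We call $m$ a *multiplicity* if

- **(M1)** $m(s,i)\ge m(t,i)$ whenever $s\to_{\mathrm{np}(\mathcal R)}t$ strictly below the root, and
- **(M2)** $m(\ell\sigma,\rho)\ge\sum_{\rho':\,\psi(\rho')=\rho}m(r_j\sigma,\rho')$ for all $\alpha\in\mathcal R$, all $j$ and $\sigma$, and all $\rho\in\mathrm{Pos}_{\mathcal V}(\ell)$.

It is *finite* if it never takes the value $\infty$.

If $m(t,i)$ depends only on $i$ and the root of $t$, then (M1) is trivial and (M2) is a finite set of numerical inequalities. For a non-duplicating PTRS, $m\equiv1$ is a multiplicity. For every PTRS, $m\equiv\infty$ is a multiplicity, and so is the function that is $\infty$ on defined symbols and 1 on constructors.

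**Theorem 4.4 (Reduction Pair Processor).** *Let $(\mathcal P,\mathcal U,e)$ be a DP problem. Let $m$ be a multiplicity with $m(r_j\sigma,\tau)<\infty$ for all calls $(\alpha,\sigma,j,\tau)\in\mathcal P$, and assume:*

- **(F)** *$m$ is finite, or $\tau\notin\Theta_e$ for all calls in $\mathcal P$.*

*Let $w$ map terms to $\mathbb R_{\ge0}$, and put*

$$W_j(\alpha,\sigma)=\sum_{\tau:\,(\alpha,\sigma,j,\tau)\in\mathcal P}m(r_j\sigma,\tau)\cdot w(r_j|_\tau\sigma).$$

*Let $S$ be a set of rule instances $(\alpha,\sigma)$. Suppose that the following conditions hold, where $C$ ranges over all non-empty contexts.*

1. *For all $\alpha\in\mathcal R$ and all $\sigma$, we have $w(\ell\sigma)\ge\sum_jp_j\,W_j(\alpha,\sigma)$.*
2. *For each $(\alpha,\sigma)\in S$ there is a $j$ with (a) $w(\ell\sigma)\ge W_j(\alpha,\sigma)+1$ and, if $\alpha\in\mathcal U$, (b) $w(C[\ell\sigma])\ge w(C[r_j\sigma])$ for all $C$.*
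3. *For all $\alpha\in\mathcal U$, all $\sigma$, and all $C$, we have $w(C[\ell\sigma])\ge\sum_jp_j\,w(C[r_j\sigma])$.*

*Then it is sound to remove all calls with $(\alpha,\sigma)\in S$ from $\mathcal P$.*

*Proof Sketch.* Annotate a head of the thread and propagate the annotation along copies and calls from $\mathcal P$. If $m$ is finite, the weighted sum over the annotated subterms is a supermartingale. Otherwise the thread is outermost by (F), so its context eventually stops rewriting by Lemma 3.5 and can be ignored. Each annotated step from $S$ lowers the sum by at least 1 with probability bounded away from 0. As the sum converges, there are almost surely only finitely many such steps. ∎

Condition (F) always holds in mode $\mathsf{out}$. In mode $\mathsf{mix}$ it holds whenever $\mathcal P$ consists of tail calls.

To automate the processor, take a multilinear polynomial or matrix interpretation over $\mathbb N$. Let $w(t)$ be the value of $t^\sharp$ (its first component for matrices) with all variables set to 0, and let $w(t)=0$ if the root of $t$ is not defined. These interpretations are monotonic and affine in each argument. So (2b) and (3) follow from the corresponding inequalities between the interpretations of $\ell$ and the $r_j$. For $m\equiv1$ we obtain the constraints of [13]. In mode $\mathsf{out}$, those same constraints are sound for *every* PTRS, provided that the pairs of $\mathcal P$ have only constructors strictly above them in their right-hand sides.

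**Example 4.5.** For $\mathcal R_p$, let $m(\mathsf s(t),1)=2$ and let all other values be 1. For the $\mathsf d$-rule, (M2) reads $2\ge1+1$, so $m$ is a finite multiplicity. Take $\mathcal P=\mathcal P_{\mathsf g}$ and $w\equiv1$. Then (2b) and (3) are trivial, (2a) holds for the branch $\mathsf 0$, and (1) reads $1\ge2p$. So $(\mathcal P_{\mathsf g},\mathcal R_p,e)$ is AST in every mode if $p\le1/2$.

### 4.3. Subterm Criterion

Next we adapt the subterm criterion of [8]. A *simple projection* $\nu$ selects one argument for each defined symbol of positive arity. We write $\nu(t)$ for the selected argument of $t$.

**Theorem 4.6 (Subterm Criterion).** *Let $e\in\{\mathsf{mix},\mathsf{min}\}$ and let $\nu$ be a simple projection. Suppose that for the pair $\ell^\sharp\to u^\sharp$ of each call in $\mathcal P$,*

1. *$\nu(\ell)$ and $\nu(u)$ exist and $\nu(\ell)\trianglerighteq\nu(u)$, and*
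2. *$\nu(u)$ contains no defined symbol, and each of its variables occurs only once in $\ell$.*

*Then it is sound to remove all calls with $\nu(\ell)\triangleright\nu(u)$ from $(\mathcal P,\mathcal U,e)$.*

*Proof Sketch.* If infinitely many calls of a thread decrease strictly, then the selected argument is rewritten at ever greater depth. Cor. 3.8 gives a $\mathsf{mix}$-thread inside this argument, which contradicts (N1). ∎

This is consistent with the counterexample in [13], whose rules are $\mathsf f(\mathsf s(x))\to\mathsf f(x)$ and $\mathsf g\to\mathsf s(\mathsf g)$. Thm. 4.6 removes the $\mathsf f$-pair, and the failure of AST is attributed to the pair $\mathsf G\to\mathsf G$.

**Example 4.7.** Thm. 4.6 removes both pairs of $\mathcal P_{\mathsf d}$. Together with Ex. 4.5, this proves that $\mathcal R_p$ is AST for $p\le1/2$, which is the exact threshold.

One would prefer a single mode in which both processors are available without (F). This is impossible, however AST of DP problems is defined.

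**Proposition 4.8.** *No notion of AST for DP problems validates all of the following: the chain criterion, the dependency graph processor, the subterm criterion, and the processor of Thm. 4.4 without (F).*

*Proof.* Split the pairs of $\mathcal R_{3/4}$ into $\mathcal P_{\mathsf d}$ and $\mathcal P_{\mathsf g}$. The subterm criterion removes $\mathcal P_{\mathsf d}$. For $\mathcal P_{\mathsf g}$, take $w\equiv1$, and let $m$ be $\infty$ on $\mathsf d$ and 1 on constructors. All hypotheses of Thm. 4.4 other than (F) hold. So we would obtain that $\mathcal R_{3/4}$ is AST, which is false. ∎

**Example 4.9.** Both parts of Condition 2 in Thm. 4.6 are needed, even without duplication. Combine $\mathsf g\to\{3/4:\mathsf s(\mathsf g),\,1/4:\mathsf 0\}$ with one of the rules

$$\mathsf f(\mathsf s(\mathsf g))\to\mathsf c(\mathsf f(\mathsf g),\mathsf f(\mathsf g))\qquad\text{or}\qquad\mathsf f(\mathsf s(x),x)\to\mathsf c(\mathsf f(x,\mathsf g),\mathsf f(x,\mathsf g)).$$

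Then $\mathsf f(\mathsf g)$ or $\mathsf f(\mathsf g,\mathsf g)$, respectively, doubles with probability $3/4$, so neither system is AST. The SCC $\{\mathsf G\to\mathsf G\}$ is removed by Thm. 4.4 with $m\equiv w\equiv1$. Without Condition 2, projecting to the first argument would remove the other SCC.

### 4.4. Usable Rules Processor

Let $\mathcal D_{\mathcal P}$ be the least set of defined symbols with the following two properties.

- For each call in $\mathcal P$, it contains the defined symbols of the proper subterms of $r_j|_\tau$.
- If it contains the root of the left-hand side of a rule in $\mathcal U$, then it contains all defined symbols of that rule's right-hand sides.

The *usable rules* $\mathcal U_{\mathcal P}$ are the rules of $\mathcal U$ whose left-hand side has its root in $\mathcal D_{\mathcal P}$.

**Theorem 4.10 (Usable Rules Processor).** *If $\mathcal R$ has a finite multiplicity, then it is sound to replace $(\mathcal P,\mathcal U,\mathsf{min})$ by $(\mathcal P,\mathcal U_{\mathcal P},\mathsf{min})$.*

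*Proof Sketch.* With a finite multiplicity, a dead occurrence has only finitely many contracted descendants. So the original arguments of a $\mathsf{min}$-normal thread eventually stop rewriting, and all later steps below its head use usable rules. ∎

The theorem applies to all non-duplicating PTRSs, and also to systems like $\mathcal R_p$. Some restriction on duplication is already needed for TRSs [20]. Classically, it can be avoided by adding the rules $\mathcal C_{\mathcal E}=\{\mathsf h(x,y)\to x,\ \mathsf h(x,y)\to y\}$ to the usable rules [7, 8]. For PTRSs this fails despite minimality, because a terminating argument can have infinitely many results.

**Example 4.11.** Let $\mathcal R$ consist of

$$\begin{aligned}
\mathsf f(\mathsf{true},x,y)&\to\mathsf t(x,\mathsf s(y),\mathsf s(y)) & \mathsf{gt}(\mathsf s(x),\mathsf 0)&\to\mathsf{true}\\
\mathsf t(x,y,\mathsf s(z))&\to\mathsf c(\mathsf t(x,y,z),\mathsf t(x,y,z)) & \mathsf{gt}(\mathsf s(x),\mathsf s(y))&\to\mathsf{gt}(x,y)\\
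\mathsf t(x,y,\mathsf 0)&\to\mathsf f(\mathsf{gt}(x,y),x,y) & \mathsf{geo}(x)&\to\{\tfrac34:\mathsf{geo}(\mathsf s(x)),\ \tfrac14:x\}.
\end{aligned}$$

Let $\mathcal P$ be the SCC of the pairs between $\mathsf F$ and $\mathsf T$. Its usable rules are the $\mathsf{gt}$-rules.

There is no infinite $\mathcal P$-chain over these rules and $\mathcal C_{\mathcal E}$. All of them decrease the size of terms, so an infinite chain would use $\mathsf F\to\mathsf T$ infinitely often. Each use adds a leading $\mathsf s$ to $y$, while $x$ never grows. But $\mathsf{gt}(x,y)$ reaches $\mathsf{true}$ only if the size of $x$ exceeds the number of leading $\mathsf s$ in $y$.

Nevertheless, $(\mathcal P,\mathcal R,\mathsf{min})$ is not AST. Consider an RST that proceeds in rounds $n=0,1,\dots$. Round $n$ rewrites $\mathsf t(\mathsf{geo}(\mathsf 0),\mathsf s^n(\mathsf 0),\mathsf s^n(\mathsf 0))$ to a term with $2^n$ subterms $\mathsf f(\dots)$, and normalizes their first arguments. Each of these arguments becomes $\mathsf{true}$ with probability $(3/4)^{n+1}$. If one does, the $\mathsf f$-rule starts round $n+1$ there. Round $n$ fails with probability at most $\exp(-\tfrac34(\tfrac32)^n)$. These bounds are below 1 and summable, so with positive probability all rounds succeed. On such a path, every evaluation of $\mathsf{geo}$ or $\mathsf{gt}$ is finite. So the $\mathsf{min}$-normal thread given by Thm. 3.7 is a $(\mathcal P,\mathcal R)$-thread.

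### 4.5. Switching to the ADP Framework

For non-duplicating PTRSs, any sub-problem can be handed over to the framework of [13].

**Theorem 4.12 (From ADPs to DP Problems).** *Let $\mathcal R$ be non-duplicating and let $\mathcal P$ be a set of pairs. If the ADP problem given by $(\mathcal P,\mathcal U)$ is AST in the sense of Sect. 2.3, then $(\mathcal P,\mathcal U,e)$ is AST for every mode $e$.*

*Proof Sketch.* The inverse of $\psi$ is a variable reposition function. An RST in which $(\mathcal P,\mathcal U)$-threads occur with positive probability can be pruned to a chain tree whose infinite paths have positive probability. ∎

## 5. Conclusion

We have extended the DP approach for AST of full rewriting from non-duplicating PTRSs to all PTRSs, and shown that a form of minimality holds in each run. The following table compares the two frameworks for full rewriting.

| | ADP framework [13] | This paper |
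|---|---|---|
| Chain criterion | non-duplicating PTRSs | all PTRSs |
| Dependency graph, usable terms, probability removal, (forward) instantiation | sound | sound, in every mode |
| Reduction pairs | sums of values | sums weighted by multiplicities, under (F) |
| Subterm criterion | unsound | sound in modes $\mathsf{mix}$ and $\mathsf{min}$ (Thm. 4.6) |
| Usable rules | unsound | sound in mode $\mathsf{min}$, given a finite multiplicity |

If the PTRS has a finite multiplicity, mode $\mathsf{min}$ offers all processors at once. In general a choice of mode is needed, by Prop. 4.8. We have not implemented the framework. We also leave open whether minimality allows a processor that switches from full to innermost rewriting.

## A. Examples

We give one example for each mode.

### A.1. Probabilistic Quicksort

The following PTRS is taken from [13]. There it is proved AST for innermost rewriting only, because it is duplicating. We write $x{::}y$ for $\mathsf{cons}(x,y)$.

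$$\begin{aligned}
\mathsf{rotate}(x{::}y)&\to\{\tfrac12:x{::}y,\ \tfrac12:\mathsf{rotate}(\mathsf{app}(y,x{::}\mathsf{nil}))\}\\
\mathsf{qsrt}(y)&\to\mathsf{if}(\mathsf{empty}(y),\mathsf{low}(\mathsf{hd}(y),\mathsf{tl}(y)),\mathsf{hd}(y),\mathsf{high}(\mathsf{hd}(y),\mathsf{tl}(y)))\\
\mathsf{if}(\mathsf{false},y,x,z)&\to\mathsf{app}(\mathsf{qsrt}(\mathsf{rotate}(y)),\,x{::}\mathsf{qsrt}(\mathsf{rotate}(z)))
\end{aligned}$$

$$\begin{aligned}
\mathsf{if}(\mathsf{true},y,x,z)&\to\mathsf{nil} & \mathsf{rotate}(\mathsf{nil})&\to\mathsf{nil}\\
\mathsf{empty}(\mathsf{nil})&\to\mathsf{true} & \mathsf{empty}(x{::}y)&\to\mathsf{false}\\
\mathsf{hd}(x{::}y)&\to x & \mathsf{tl}(x{::}y)&\to y\\
\mathsf{app}(\mathsf{nil},z)&\to z & \mathsf{app}(x{::}y,z)&\to x{::}\mathsf{app}(y,z)\\
\mathsf{low}(x,\mathsf{nil})&\to\mathsf{nil} & \mathsf{low}(x,y{::}z)&\to\mathsf{ifLow}(\mathsf{leq}(x,y),x,y{::}z)\\
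\mathsf{ifLow}(\mathsf{true},x,y{::}z)&\to\mathsf{low}(x,z) & \mathsf{ifLow}(\mathsf{false},x,y{::}z)&\to y{::}\mathsf{low}(x,z)\\
\mathsf{high}(x,\mathsf{nil})&\to\mathsf{nil} & \mathsf{high}(x,y{::}z)&\to\mathsf{ifHigh}(\mathsf{leq}(x,y),x,y{::}z)\\
\mathsf{ifHigh}(\mathsf{true},x,y{::}z)&\to y{::}\mathsf{high}(x,z) & \mathsf{ifHigh}(\mathsf{false},x,y{::}z)&\to\mathsf{high}(x,z)\\
\mathsf{leq}(\mathsf 0,x)&\to\mathsf{true} & \mathsf{leq}(\mathsf s(x),\mathsf 0)&\to\mathsf{false}\\
\mathsf{leq}(\mathsf s(x),\mathsf s(y))&\to\mathsf{leq}(x,y)
\end{aligned}$$

We prove AST for full rewriting in mode $\mathsf{out}$. Comparing root symbols splits the pairs into six components, for $\mathsf{rotate}$, $\mathsf{qsrt}/\mathsf{if}$, $\mathsf{low}/\mathsf{ifLow}$, $\mathsf{high}/\mathsf{ifHigh}$, $\mathsf{leq}$, and $\mathsf{app}$. The pair of the first component is a tail call, and Thm. 4.4 removes it with $m\equiv\infty$ and $w\equiv1$.

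For the other components we use Thm. 4.1 with a weakly monotonic interpretation in $\mathbb N^2$, ordered componentwise. The first entry bounds the length of a list and the second bounds its elements. Let $n\mathbin{\dot-}1=\max(n-1,0)$.

$$\begin{aligned}
&\mathsf{nil}=\mathsf 0=\mathsf{true}=(0,0) && \mathsf{false}=\mathsf{leq}(a,b)=(1,0)\\
&\mathsf s(a)=(a_1+1,0) && a{::}b=(b_1+1,\max(a_1,a_2,b_2))\\
&\mathsf{hd}(a)=(a_2,a_2) && \mathsf{tl}(a)=(a_1\mathbin{\dot-}1,a_2)\\
&\mathsf{empty}(a)=(\min(a_1,1),0) && \mathsf{app}(a,b)=(a_1+b_1,\max(a_2,b_2))\\
&\mathsf{rotate}(a)=a && \mathsf{qsrt}(a)=(2^{a_1}-1,a_2)
\end{aligned}$$

$$\mathsf{if}(c,a,x,b)=\big(\min(c_1,1)\cdot(2^{a_1}+2^{b_1}-1),\ \max(a_2,b_2,x_1,x_2)\big)$$

The symbols $\mathsf{low}$, $\mathsf{high}$, $\mathsf{ifLow}$, and $\mathsf{ifHigh}$ return their last argument. Substituting shows that every branch of every rule decreases weakly. In the first three rules, all sides have equal values.

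The marked symbols take values in $\mathbb N$. Let $\mathsf{If}(c,a,x,b)=\min(c_1,1)+\max(a_1,b_1)$. Let $\mathsf{Qsrt}$, $\mathsf{Leq}$, and $\mathsf{App}$ return the first entry of their first argument. Let $\mathsf{Low}$, $\mathsf{High}$, $\mathsf{IfLow}$, and $\mathsf{IfHigh}$ return the first entry of their last argument.

The pairs $\mathsf{Qsrt}\to\mathsf{If}$, $\mathsf{Low}\to\mathsf{IfLow}$, and $\mathsf{High}\to\mathsf{IfHigh}$ preserve the value and form no cycle. All other pairs of the five components decrease it strictly. So these components have no infinite chain, and quicksort is AST for all start terms and all strategies.

### A.2. A Random Walk from a Random Start

Consider the following non-duplicating, overlapping PTRS.

$$\begin{aligned}
\mathsf{gen}(x)&\to\{\tfrac12:\mathsf{gen}(\mathsf{dbl}(x)),\ \tfrac12:x\} & \mathsf{dbl}(\mathsf 0)&\to\mathsf 0\\
\mathsf{gen}(x)&\to\{\tfrac13:\mathsf{gen}(\mathsf s(x)),\ \tfrac23:x\} & \mathsf{dbl}(\mathsf s(x))&\to\mathsf s(\mathsf s(\mathsf{dbl}(x)))\\
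\mathsf{walk}(\mathsf s(x))&\to\{\tfrac12:\mathsf{walk}(x),\ \tfrac12:\mathsf{walk}(\mathsf s(\mathsf s(x)))\}
\end{aligned}$$

We prove AST in mode $\mathsf{min}$ with $m\equiv1$. Thm. 4.6 removes the SCC of $\mathsf{dbl}$, and Thm. 4.4 with $w\equiv1$ removes the SCC of $\mathsf{gen}$. For the SCC of $\mathsf{walk}$, Thm. 4.10 gives $\mathcal U=\varnothing$. Then Thm. 4.4 applies, where $w(\mathsf{walk}(t))$ is the number of leading $\mathsf s$ in $t$.

Without usable rules, no function $w$ removes the $\mathsf{walk}$-pairs. To see this, let $a_n=w(\mathsf{walk}(\mathsf s^n(\mathsf 0)))$. By (1), this non-negative sequence is concave, hence non-decreasing. Then (2a) forces $a_n\ge n$, and (3) gives

$$w(\mathsf{walk}(\mathsf{gen}(\mathsf s(\mathsf 0))))\ \ge\ \sum_{k\ge0}2^{-k-1}a_{2^k}=\infty.$$

In particular, the reduction pair processor of [13] cannot remove these annotations with any multilinear polynomial or matrix interpretation over $\mathbb N$.

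### A.3. Arithmetic on Random Inputs

Replace the $\mathsf{walk}$-rule of App. A.2 by the following rules, two of which are duplicating.

$$\begin{aligned}
\mathsf{plus}(\mathsf 0,y)&\to y & \mathsf{plus}(\mathsf s(x),y)&\to\mathsf s(\mathsf{plus}(x,y))\\
\mathsf{times}(\mathsf 0,y)&\to\mathsf 0 & \mathsf{times}(\mathsf s(x),y)&\to\mathsf{plus}(y,\mathsf{times}(x,y))\\
\mathsf{fact}(\mathsf 0)&\to\mathsf s(\mathsf 0) & \mathsf{fact}(\mathsf s(x))&\to\mathsf{times}(\mathsf s(x),\mathsf{fact}(x))
\end{aligned}$$

We use mode $\mathsf{mix}$. Projecting to the first argument removes the SCCs of $\mathsf{dbl}$, $\mathsf{plus}$, $\mathsf{times}$, and $\mathsf{fact}$ by Thm. 4.6. The SCC of $\mathsf{gen}$ consists of tail calls, so (F) holds, and Thm. 4.4 removes it with $m\equiv\infty$ and $w\equiv1$. Hence this PTRS is AST.

## B. Proofs

### B.1. Threads

**Proof of Lemma 3.5.** For dead occurrences $a$ and $b$, write $a\sqsupset b$ if the forest has a path from $a$ to $b$ with at least one creation edge. An infinite $\sqsupset$-sequence would give a thread through a dead occurrence. So we can define the ordinal

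$$\mathrm{rk}(a)=\sup\{\mathrm{rk}(b)+1\mid a\sqsupset b\}.$$

The rank of a copy is at most the rank of its parent. The rank of a created occurrence is strictly smaller than that of its parent.

Let $X_k$ be the set of descendants of $X$ at time $k$. It consists of dead occurrences, and it is prefix-closed by Lemma 3.2. Let $L_k$ result from $t_k$ by labeling each symbol in $X_k$ with its rank, and by replacing the maximal subterms outside $X_k$ by a fresh constant $\bot$. Variables are treated as constants. Order the labeled symbols by their ranks, put $\bot$ below all of them, and let $\succ$ be the resulting recursive path order.

Let $L'$ be defined like $L_{k+1}$, except that each copy carries the label of its parent. Lowering a label makes a term smaller, so $L'\succeq L_{k+1}$. Let $\pi$ be the position of the step from $t_k$.

If $\pi\notin X_k$, then the step takes place inside a subterm that was replaced by $\bot$, and $L_k=L'$.

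If $\pi\in X_k$, then $L_k$ and $L'$ differ only below $\pi$. The term $L'|_\pi$ arises from $r_j$ by labeling its function symbols with ranks smaller than $\mathrm{rk}(\pi)$, and by replacing each variable occurrence by $\bot$ or by a proper subterm of $L_k|_\pi$. Induction on $r_j$ gives $L_k|_\pi\succ L'|_\pi$, and thus $L_k\succ L'$.

Since $\succ$ is well founded, the second case occurs only finitely often. If a run had no thread, we could take all occurrences at time 0 as $X$, and the run would have only finitely many steps. ∎

**Proof of Thm. 3.7.** Call an occurrence *$e$-live* if it lies on an $e$-thread. The parent of an $e$-live occurrence is $e$-live.

*Case 1: the run has an $e$-thread.* Then $e\ne\mathsf{out}$, so $\Theta_e$ contains all positions other than $\varepsilon$. Call an $e$-live occurrence *lowest* if no occurrence strictly below it is $e$-live. There is a lowest occurrence at time 0.

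From any lowest occurrence we build a finite segment as follows. Follow an $e$-thread through it, up to the first step that contracts the head and creates an $e$-live occurrence at some $\tau\in\Theta_e$. Such a step exists, since we follow an $e$-thread. End the segment by moving to such a created occurrence with $\tau$ of maximal length.

All occurrences on the segment are lowest. Indeed, let $a$ be lowest and let $b$ be its successor on the segment. Suppose that an $e$-live $b'$ is strictly below $b$. The parent of $b'$ is $e$-live, so it is not strictly below $a$. By Lemma 3.2, both $b$ and $b'$ are created. Then $b'$ is created at a position other than $\varepsilon$, which lies in $\Theta_e$. So this is the last step of the segment, and $b'$ contradicts the choice of $b$.

Concatenating such segments gives an $e$-thread whose heads are all lowest. It satisfies (N1) and (N2).

*Case 2: the run has no $e$-thread.* Then (N1) is vacuous, and we need an outermost thread. Call a live occurrence *highest* if no occurrence strictly above it is live. By Lemma 3.5, there is one at time 0.

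From a highest occurrence, follow a thread until its head is contracted. Then move to a live occurrence that this step creates at a position of minimal length. Let $a$ be highest and let $b$ be its successor on this segment. If a live $b'$ were strictly above $b$, then both would be created by Lemma 3.2, contradicting the choice of $b$. So all occurrences on the segment are highest, and concatenating segments gives an outermost thread. ∎

### B.2. Reduction Pair Processor

**Lemma B.1.** *Let $m$ be a multiplicity and let $s\to t$ be an $\mathrm{np}(\mathcal R)$-step at position $\pi$.*

- *(a) If a position $a$ of $s$ is not strictly below $\pi$, then $m(t,a)\le m(s,a)$.*
- *(b) For each position $a$ of $s$, the sum of $m(t,b)$ over the copies $b$ of $a$ is at most $m(s,a)$.*

*Proof.* (a) The factors of $m(s,a)$ belong to subterms at positions strictly above $a$. Each such subterm is unchanged or is rewritten strictly below its root, so (M1) applies.

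(b) If $a$ is not below $\pi$, use (a). If $a$ belongs to a non-variable position of $\ell$, it has no copy. Otherwise $a=\pi.\rho.\chi$, where $\ell|_\rho$ is a variable $x$. By (a) and (M2), the sum is

$$m(t,\pi)\sum_{\psi(\rho')=\rho}m(r_j\sigma,\rho')\,m(x\sigma,\chi)\ \le\ m(s,\pi)\,m(\ell\sigma,\rho)\,m(x\sigma,\chi)=m(s,a).\qquad∎$$

The next notion is also used in App. B.5. Fix $(\mathcal P,\mathcal U)$, an RST, a node $v$, and a position $o$ of a defined symbol in $t_v$. We define the *annotated* occurrences in the subtree at $v$. In $t_v$, only $o$ is annotated. After a step, an occurrence is annotated iff its parent is annotated and one of the following holds.

- It is a copy, and if its parent is strictly above the redex, then the rule belongs to $\mathcal U$.
- It is created by a call in $\mathcal P$.

Suppose that a thread has the head $o$ at $v$ and satisfies the conditions of a $(\mathcal P,\mathcal U)$-thread from $v$ on. Then, by induction, all its later heads are annotated.

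**Proof of Thm. 4.4.** Fix an RST. Let $B$ be the set of paths that have an $e$-normal $(\mathcal P,\mathcal U)$-thread with infinitely many calls whose rule instance is in $S$. It suffices to show that $B$ is contained in a null set.

*Step 1: a countable cover of $B$.* For $v$ and $o$ as above, we define the *frame*. If $m$ is finite, the frame is empty. Otherwise it consists of the descendants of the occurrences strictly above $o$ in $t_v$. The frame is prefix-closed at each node by Lemma 3.2. It contains no annotated occurrence, since these descend from $o$.

For a node $v'$ in the subtree at $v$, let $E(v,o,v')$ be the set of infinite paths through $v'$ on which

- no step from $v'$ on contracts an occurrence of the frame, and
- infinitely many steps contract an annotated occurrence using some $(\alpha,\sigma)\in S$.

Take a path in $B$ and its thread. Let $v$ be a node from which on the conditions of a $(\mathcal P,\mathcal U)$-thread hold, and let $o$ be the head at $v$. If $m$ is not finite, then the thread is not an $e$-thread by (F). So it is outermost by (N2), and by Lemma 3.5 only finitely many steps contract occurrences of the frame. In both cases, the path lies in some $E(v,o,v')$. There are countably many such sets, so it suffices to show that each is null. We now fix $v$, $o$, and $v'$.

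*Step 2: the weight of a node.* A *block* of a term is a maximal subterm outside the frame. The *weight* of a block $s$ is

$$\|s\|=\sum_{a\text{ annotated position of }s}m(s,a)\cdot w(s|_a).$$

The weight of a node is the sum of the weights of its blocks.

We claim that $m(s,a)<\infty$ for each annotated position $a$ of each block $s$, so that all weights are finite. This is clear if $m$ is finite. Otherwise it holds at $v$, where $o$ is the root of a block. A step inside a block preserves the claim by Lemma B.1 and by the assumption $m(r_j\sigma,\tau)<\infty$.

A step in the frame creates only occurrences of the frame. So each new block is a copy of a subterm $s|_\chi$ of an old block $s$, and its annotations stem from those of $s$. All factors are at least 1, so $m(s|_\chi,a)\le m(s,\chi.a)$. This proves the claim.

*Step 3: the effect of a step inside a block.* Consider a step with $(\alpha,\sigma)$ at position $\pi$ of a block $s$, with results $s_j=s[r_j\sigma]_\pi$. The other blocks are unaffected. There are three kinds of annotated positions $a$ of $s$.

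- Let $a$ be orthogonal to $\pi$ or strictly below it. Every copy of $a$ carries the subterm $s|_a$. By Lemma B.1(b), the copies together contribute at most $m(s,a)\,w(s|_a)$.
- Let $a$ be strictly above $\pi$. If $\alpha\notin\mathcal U$, its annotation is lost. Otherwise it contributes at most $m(s,a)\,w(s_j|_a)$, by Lemma B.1(a).
- Let $a=\pi$. By Lemma B.1(a), the created annotations contribute at most $m(s,\pi)\,W_j(\alpha,\sigma)$.

Let $c=m(s,\pi)$ if $\pi$ is annotated, and $c=0$ otherwise. Let $I$ be the set of annotated positions strictly above $\pi$ if $\alpha\in\mathcal U$, and $I=\varnothing$ otherwise. Then

$$\|s_j\|-\|s\|\ \le\ c\,\big(W_j(\alpha,\sigma)-w(\ell\sigma)\big)+\sum_{a\in I}m(s,a)\,\big(w(s_j|_a)-w(s|_a)\big).$$

By (1) and (3), the expected value of the right-hand side is at most 0. If $\pi$ is annotated and $(\alpha,\sigma)\in S$, then by (2) the right-hand side is at most $-c\le-1$ for some $j$.

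*Step 4: convergence.* Condition on reaching $v'$. Let $Y_k$ be the weight of the node reached $k$ steps later. We freeze this process at the first node that is a leaf or whose step contracts an occurrence of the frame. By Steps 2 and 3, $(Y_k)$ is a non-negative supermartingale for the natural filtration $(\mathcal F_k)$. By Doob's theorem it converges almost surely. So almost surely, only finitely many of the events $D_k=\{Y_{k+1}\le Y_k-1\}$ occur.

Let $p_{\min}>0$ be the least probability in $\mathcal R$. On $E(v,o,v')$ the process is never frozen, and Step 3 gives $\Pr(D_k\mid\mathcal F_k)\ge p_{\min}$ for infinitely many $k$. By Lévy's lemma, infinitely many $D_k$ occur almost surely on this set. Hence $E(v,o,v')$ is null. ∎

### B.3. Subterm Criterion

**Proof of Thm. 4.6.** Consider a $(\mathcal P,\mathcal U)$-thread with infinitely many calls that satisfy $\nu(\ell)\triangleright\nu(u)$. It suffices to show that it violates (N1).

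Let all its calls from time $n$ on be in $\mathcal P$. For $k\ge n$, let $s_k=\nu(t_k|_{h_k})$ be the selected argument of the head. The step from $t_k$ has one of three types.

- **(A)** It contracts neither the head nor an occurrence in $s_k$. Then $s_{k+1}=s_k$, and each occurrence in $s_{k+1}$ is a copy of the corresponding one in $s_k$.
- **(B)** It contracts an occurrence in $s_k$. Then $s_k\to s_{k+1}$, and the parents are those of this step.
- **(C)** It contracts the head, using a pair $\ell^\sharp\to u^\sharp$. Choose $\kappa$ with $\nu(\ell)|_\kappa=\nu(u)$. Then $s_{k+1}=s_k|_\kappa$. By Condition 2, a defined symbol at position $\chi$ of $s_{k+1}$ lies in the instance of a variable that occurs only once in $\ell$. So it is a copy of the occurrence at $\kappa.\chi$ in $s_k$.

We build an auxiliary run that retains the contexts discarded in (C). Define terms $z_k$ and positions $\eta_k$ with $z_k|_{\eta_k}=s_k$, starting from $z_n=s_n$ and $\eta_n=\varepsilon$. For type (A), change nothing. For type (B), perform the same step in $z_k$ below $\eta_k$, and keep $\eta_k$. For type (C), keep $z_k$ and let $\eta_{k+1}=\eta_k.\kappa$.

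We have $\kappa\ne\varepsilon$ infinitely often, so the length of $\eta_k$ tends to infinity. Thus $z_k$ is not eventually constant, and the steps of type (B) form a run that starts with $z_n$. This run contracts each position only finitely often. By Cor. 3.8, it has a $\mathsf{mix}$-thread.

The head of this thread in $z_k$ is below $\eta_k$. Otherwise it would never be moved or contracted again, since all later steps are below $\eta_k$. So it corresponds to an occurrence of a defined symbol in the argument $s_k$ of $t_k$. By (A)–(C), these occurrences form a path in the forest of the original run, with creation edges at the same positions $\tau$.

Hence a $\mathsf{mix}$-thread of the original run passes through an occurrence strictly below $h_n$. It is an $e$-thread for both $e=\mathsf{mix}$ and $e=\mathsf{min}$, so (N1) is violated. ∎

### B.4. Usable Rules Processor

**Proof of Thm. 4.10.** Let $m$ be a finite multiplicity and fix a run. For an occurrence $a$, consider its *iterated copies*, that is, the descendants reached without a creation edge. At each time $k$, add up $m(t_k,b)$ over the iterated copies $b$. By Lemma B.1(b), this finite sum never increases. It decreases by at least 1 when one of them is contracted, since a contracted occurrence has no copy. So only finitely many iterated copies of $a$ are contracted.

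Now let $a$ be dead. Arrange its contracted descendants in a forest, by linking each one to the nearest contracted occurrence that precedes it on the path from $a$. Each step creates finitely many occurrences, so by the previous paragraph this forest has finitely many roots and is finitely branching. It has no infinite path, because $a$ is dead. By König's lemma, $a$ has only finitely many contracted descendants.

Consider a $\mathsf{min}$-normal thread that satisfies the conditions of a $(\mathcal P,\mathcal U)$-thread from time $n$ on. Let $O$ be the finite set of occurrences strictly below $h_n$. They are dead by (N1).

We claim that for $k\ge n$, each occurrence of a defined symbol strictly below $h_k$ descends from $O$ or carries a symbol from $\mathcal D_{\mathcal P}$. This is clear for $k=n$. Let $b$ be such an occurrence at time $k+1$.

- If $b$ is a copy, then its parent is strictly below $h_k$ by Lemma 3.2, and the induction hypothesis applies.
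- If both $b$ and $h_{k+1}$ are created, then the symbol of $b$ occurs in a proper subterm of $r_j|_\tau$ for a call in $\mathcal P$. So it is in $\mathcal D_{\mathcal P}$.
- If $b$ is created and $h_{k+1}$ is not, then the redex is strictly below $h_k$ by Lemma 3.2, and the rule is in $\mathcal U$. If the contracted occurrence descends from $O$, so does $b$. Otherwise its symbol is in $\mathcal D_{\mathcal P}$, and then so is the symbol of $b$.

Only finitely many steps contract descendants of $O$. After the last of them, every step strictly below the head uses a rule from $\mathcal U_{\mathcal P}$. So the thread is a $(\mathcal P,\mathcal U_{\mathcal P})$-thread. ∎

### B.5. Switching to the ADP Framework

**Proof of Thm. 4.12.** Fix an RST, a node $v$, and a position $o$ of a defined symbol in $t_v$. Annotate the subtree at $v$ as in App. B.2. Each $\psi$ is injective, so its inverse is a variable reposition function. With this choice, the annotated steps are steps of the ADP problem as described in Sect. 2.3.

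Let $B(v,o)$ be the Borel set of paths through $v$ with infinitely many steps at annotated positions. Every path with a $(\mathcal P,\mathcal U)$-thread lies in one of these countably many sets. So it suffices to show that each is null.

Suppose that $\Pr(B(v,o))>0$. The maximal paths form a metric space, and a finite Borel measure on a metric space is inner regular with respect to closed sets. So there is a closed set $K\subseteq B(v,o)$ with $\Pr(K)>0$.

In the subtree at $v$, keep the nodes on paths from $K$, and keep their remaining children as leaves. Since $K$ is closed, the infinite paths of the resulting tree correspond exactly to the paths in $K$. So it is a chain tree whose infinite paths have positive probability. This contradicts AST of the ADP problem. ∎
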